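\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\sign}{sign}

\title{The Stable Existence Problem for Positive $p$-Curvature on Simply Connected Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-curvature, positive scalar curvature, surgery, bordism, Bott manifold, warped product}

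\begin{document}
\begin{abstract}
The $p$-curvatures of a Riemannian $n$-manifold run from the scalar curvature, $p=0$, to the sectional curvature, $p=n-2$. We solve the stable existence problem for positive $p$-curvature on closed simply connected manifolds, for every $p$. If $M$ is such a manifold and $J$ is a $2$-connected Bott manifold, then $M\times J^{k}$ has a metric of positive $p$-curvature for large $k$ exactly when $M$ is non-spin or $\alpha(M)=0$. Thus, the answer is independent of $p$. The main step is a surgery construction in codimension at least four which, after stabilisation, works for all $p$ at once. It also shows that $S^{3}\times T^{m}$ has positive $p$-curvature once $m$ exceeds a fixed multiple of $(p+1)^{2}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The closed simply connected manifolds of dimension at least five which carry a metric of positive scalar curvature (a psc-metric) have been known since the work of Gromov and Lawson \cite{GL} and Stolz \cite{St}. For the conditions lying between positive scalar and positive sectional curvature, the corresponding problem is much less well understood; see for example \cite{La} and \cite{BL}. The usual method is surgery, and the codimension which it requires grows with the strength of the condition. In this paper we show that, for Labbi's $p$-curvatures, this growth disappears after a suitable stabilisation.

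More precisely, let $(M,g)$ be a Riemannian manifold of dimension $n$ and let $0\leq p\leq n-2$. The {\em $p$-curvature} of a $p$-plane $P\subset T_xM$ is
$$s_p(P)=\sum_{i\neq j}K(e_i,e_j),$$
where $K$ is the sectional curvature and $e_1,\dots,e_{n-p}$ is an orthonormal basis of $P^{\perp}$. Up to positive factors, $s_0$ is the scalar curvature, $s_1$ is the Einstein tensor and $s_{n-2}$ is the sectional curvature. By averaging, $s_p>0$ implies $s_{p-1}>0$.

A {\em Bott manifold} is a closed simply connected spin $8$-manifold with $\hat A$-genus $1$. Any such manifold is spin bordant to a $2$-connected one, and we fix a $2$-connected Bott manifold $J$. It admits no psc-metric. For a closed spin $n$-manifold $M$, we denote by $\alpha(M)\in KO_n$ the index of the Dirac operator. Multiplication by $J$ acts on $\alpha$ as Bott periodicity. Following Rosenberg and Stolz \cite{RS}, we say that $M$ {\em stably} admits a certain kind of metric if $M\times J^{k}$ admits one for some $k$.

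\subsection{Results}
All manifolds are smooth. We write $N^{k}$ for the product of $k$ copies of a closed manifold $N$ of positive dimension. The constants $C$ below depend on the manifolds involved, but not on $p$ or $k$.
\vspace{0.2cm}

\noindent{\bf Theorem A.} {\em Let $M_0$ be a finite disjoint union of closed total spaces of fibre bundles. Suppose that each fibre has dimension at least three and has a metric of positive sectional curvature which is invariant under a compact structure group. Let $M$ be obtained from $M_0$ by surgeries of codimension at least four. Then for any $N$ there is a constant $C$ so that $M\times N^{k}$ admits a metric of positive $p$-curvature whenever $k\geq C(p+1)^{2}$.}
\vspace{0.2cm}

\noindent{\bf Theorem B.} {\em The conclusion of Theorem A holds for every closed $2$-connected manifold $M$ with $\dim M\geq 7$ and $\alpha(M)=0$.}
\vspace{0.2cm}

\noindent{\bf Theorem C.} {\em For a closed simply connected manifold $M$, the following are equivalent.
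\begin{enumerate}
\item[(i.)] Either $M$ is non-spin, or $M$ is spin and $\alpha(M)=0$.
\item[(ii.)] $M$ stably admits a psc-metric.
\item[(iii.)] There is a constant $C$ so that $M\times J^{k}$ admits a metric of positive $p$-curvature whenever $k\geq C(p+1)^{2}$.
\end{enumerate}
In particular, for each $p$, $M$ stably admits positive $p$-curvature if and only if (i.) holds.}
\vspace{0.2cm}

\noindent{\bf Corollary D.} {\em There is a constant $C$ so that $S^{3}\times T^{m}$ admits a metric of positive $p$-curvature whenever $m\geq C(p+1)^{2}$.}

\subsection{Background}
Gromov and Lawson \cite{GL}, and Schoen and Yau \cite{SY}, showed that positive scalar curvature survives surgery in codimension at least three. Together with the theorem of Stolz \cite{St} and the obstruction of Hitchin \cite{Hi}, this shows that condition (i.) above characterises the simply connected psc-manifolds of dimension at least five.

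Labbi \cite{La} proved that positive $p$-curvature survives surgery in codimension at least $p+3$. This bound arises because the product $S^{q}\times\R^{m}$, which models the neck of a surgery of codimension $q+1$, has positive $p$-curvature only for $q\geq p+2$. He deduced a classification for $p=1$ among $2$-connected manifolds of dimension at least seven. Botvinnik and Labbi \cite{BL} treated $p=2$ for $3$-connected manifolds of dimension at least nine. They showed that $\alpha$ is the only obstruction in the non-string case. In the string case, they related the problem to the Witten genus and proposed it as a further obstruction. The same range of codimensions is used in the work of Frenck and Korda{\ss} \cite{FK}, and of Burkemper, Searle and Walsh \cite{BSW}, on spaces of metrics and on cobordisms. As $p$ grows, this approach requires generators for the bordism groups of ever higher Postnikov sections of the manifold, and these are not known. Theorem C, by contrast, places no restriction on $p$ and none on the connectivity of $M$ beyond $\pi_1(M)=0$.

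Our proof has two parts. The first is geometric. We warp the factors of $N^{k}$ by many small functions on $M$ whose sum is zero. This moves curvature from the planes which have more than they need to those which have none. The metrics on $M$ for which this succeeds form an open convex cone, to which Hoelzel's form \cite{Ho} of the Gromov-Lawson construction applies in codimension at least four. Warped torus factors are a familiar device in scalar curvature geometry; see \cite{GL2}. Perturbations which raise a degenerate curvature on a product occur in the work of Bettiol \cite{Be} on biorthogonal curvature, and of Chen and Zhang \cite{CZ} on sums of Ricci eigenvalues on products of tori and spheres.

The second part is topological. Surgery in codimension at least four does not let us forget the group $H_2(M)$. We deal with its free part by showing that $J$ is spin$^{c}$ bordant to a manifold with a metric in our cone. We deal with its torsion by using the vanishing of the $K$-theory of Eilenberg-MacLane spaces \cite{AH}, \cite{RW}, along with a theorem of Kreck and Stolz \cite{KS}. The use of the latter is modelled on \cite{RS}.

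It is helpful to separate three questions.
\begin{enumerate}
\item[(1.)] Is there a stable obstruction to positive $p$-curvature on simply connected manifolds, other than $\alpha$?
\item[(2.)] For fixed $p$, does every simply connected psc-manifold of large dimension itself admit positive $p$-curvature?
\item[(3.)] Does $S^{2}\times T^{m}$ admit positive $p$-curvature when $m$ is large compared with $p$?
\end{enumerate}
Theorem C answers Question (1.) in the negative. We do not settle Questions (2.) and (3.), and our constant $C$ does depend on $M$. Note that some hypothesis on the dimension is needed in Question (2.), since for $p=n-2$ Gromov's bound on Betti numbers \cite{G} is a further obstruction.

\section{Preliminary Details}

We begin with some linear algebra. We then introduce the curvature condition used throughout the paper and give the examples of it that we need.

\subsection{Partial scalar curvatures}
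Let $E$ be a Euclidean vector space and $R$ an algebraic curvature operator on $\Lambda^{2}E$, with sectional curvature $K_R(U,V)=\langle R(U\wedge V),U\wedge V\rangle$ for orthonormal $U,V$. Let $T$ be a symmetric endomorphism of $E$, with orthonormal eigenvectors $e_i$ and eigenvalues $t_i$. We put
\begin{equation}\label{sT}
s_R(T):=2\tr(R\circ\Lambda^{2}T)=\sum_{i\neq j}t_it_jK_R(e_i,e_j).
\end{equation}
If $\pi_V$ is the orthogonal projection onto a subspace $V$, we write $s_R(V)$ for $s_R(\pi_V)$. Thus, $s_p(P)=s_R(P^{\perp})$. Expanding (\ref{sT}) gives
\begin{equation}\label{complement}
s_R(1-T)=\scal_R-2\tr(\Ric_R\circ\, T)+s_R(T).
\end{equation}

Suppose that $E=E_0\oplus H$ and that $R_0$ is a curvature operator for $E_0$. We denote its extension by zero to $\Lambda^{2}E$ by $R_0\oplus 0$. For $V\subset E$, let $T$ be the {\em compression} of $\pi_V$ to $E_0$, that is, $T=\pi_{E_0}\pi_V|_{E_0}$. Then $0\leq T\leq 1$, and the compression of $\Lambda^{2}\pi_V$ to $\Lambda^{2}E_0$ is $\Lambda^{2}T$. Hence,
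\begin{equation}\label{compress}
s_{R_0\oplus 0}(V)=s_{R_0}(T).
\end{equation}

\subsection{A cone of curvature operators}
For a symmetric bilinear form $Q$ on $E$, regarded also as an endomorphism, define
$$\sigma_{R,Q}(T):=s_R(T)+\tr Q-2\tr(QT).$$
Let $\cC(E)$ be the set of all $R$ for which there is a positive definite $Q$ with
$$\sigma_{R,Q}(\pi_V)>0\quad\text{for every subspace }V\subset E,\text{ including }0\text{ and }E.$$
A Riemannian metric is a {\em $\cC$-metric} if its curvature operator lies in this set at every point. A {\em $\cC$-manifold} is a closed manifold, possibly disconnected or empty, which admits a $\cC$-metric.

\begin{lemma}\label{cone}
The following statements hold.
\begin{enumerate}
\item[(i.)] If $\sigma_{R,Q}(\pi_V)\geq c$ for all subspaces $V$, then $\sigma_{R,Q}(T)\geq c$ whenever $0\leq T\leq 1$.
\item[(ii.)] $\cC(E)$ is an open convex $O(E)$-invariant cone.
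\item[(iii.)] If $\dim E\geq 3$ and $K_R>0$, then $R\in\cC(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an eigenbasis of $T$. By (\ref{sT}), $\sigma_{R,Q}(T)$ is an affine function of each eigenvalue separately. Its minimum on the unit cube is therefore attained at a vertex, and the vertices are projections. This proves (i.). Part (ii.) holds because $\sigma_{R,Q}$ is linear in the pair $(R,Q)$ and the Grassmannians of $E$ are compact.

For (iii.), let $d=\dim E$ and take $Q=\delta\cdot 1$, so that $\sigma_{R,Q}(\pi_V)=s_R(V)+\delta(d-2\dim V)$. If $\dim V\leq 1$, this is at least $\delta(d-2)>0$. Otherwise it is at least $2\min K_R-\delta d$, which is positive for small $\delta$.
\end{proof}

\begin{lemma}\label{uniform}
Let $g$ be a $\cC$-metric on a closed $d$-manifold $X$, with curvature operator $R_x$ at $x$.
\begin{enumerate}
\item[(i.)] There are a smooth Riemannian metric $Q$ on $X$ and a constant $c>0$ so that $\sigma_{R_x,Q_x}(T)\geq c$ for all $x\in X$ and all $0\leq T\leq 1$.
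\item[(ii.)] For each $m\geq 0$ there is an $\epsilon>0$ with the following property. If $R$ is a curvature operator for $T_xX\oplus\R^{m}$ and $K_R\geq K_{R_x\oplus 0}-\epsilon$ on all planes, then $R\in\cC(T_xX\oplus\R^{m})$.
\end{enumerate}
\end{lemma}
\begin{proof}
A form $Q$ which works at one point extends to one which works nearby. As $\sigma_{R,Q}$ is affine in $Q$, these local choices may be combined with a partition of unity. Compactness and Lemma \ref{cone} then give (i.). For (ii.), use the form $Q'=Q_x\oplus\delta\cdot 1$. By (\ref{compress}) and part (i.), every subspace $V$ satisfies
$$\sigma_{R,Q'}(\pi_V)\geq c-\delta m-\epsilon(d+m)^{2}.$$
This is positive for small $\delta$ and $\epsilon$.
\end{proof}

In particular, the curvature operator of $S^{q}\times\R^{m}$ lies in the cone for all $q\geq 3$ and $m\geq 0$.

\begin{remark}\label{two}
For any $Q$ we have $\sigma_{R,Q}(\pi_V)+\sigma_{R,Q}(\pi_{V^{\perp}})=s_R(V)+s_R(V^{\perp})$. On $S^{2}\times\R^{m}$ this vanishes when $V$ is a line tangent to $S^{2}$. Thus, the curvature operator of $S^{2}\times\R^{m}$ is not in the cone. This is the reason that $H_2(M)$ needs separate treatment in section \ref{secC}.
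\end{remark}

\subsection{Bundles}
We will use two ways of constructing $\cC$-manifolds.

\begin{lemma}\label{bundles}
The following are $\cC$-manifolds.
\begin{enumerate}
\item[(i.)] The total space of a fibre bundle over a closed manifold, whose fibre $F$ is closed and has a $\cC$-metric invariant under a compact structure group. This includes the product of a $\cC$-manifold with any closed manifold.
\item[(ii.)] The $2$-sphere bundle $S(\Lambda\oplus\R)$, where $\Lambda$ is a complex line bundle over a $\cC$-manifold $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i.), choose a connection and a metric on the base. Give the total space the associated submersion metric with totally geodesic fibres, and multiply the base metric by $L^{2}$. By O'Neill's formulae \cite[Chapter 9]{Bes}, the curvature operator tends uniformly to $R_F\oplus 0$ as $L\to\infty$. Now apply Lemma \ref{uniform}.

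For (ii.), let $g$ be a $\cC$-metric on $X$ and let $\theta$ be a connection form on the circle bundle $S(\Lambda)$. The curvature operator of the metric $g+t^{2}\theta^{2}$ on $S(\Lambda)$ differs from $R_g\oplus 0$ by $O(t)$. Take the product with the unit sphere $S^{2}$, and give
$$S(\Lambda\oplus\R)=(S(\Lambda)\times S^{2})/S^{1}$$
the quotient metric. The projection of this space to $X$ is a Riemannian submersion. The factor $S^{2}$ contributes non-negative sectional curvature, and by O'Neill's formula the curvature of a plane in the quotient is at least that of its horizontal lift. Hence, $K\geq K_{R_g\oplus 0}-O(t)$ on the quotient. Lemma \ref{uniform} applies once $t$ is small.
\end{proof}

\section{Warped metrics on products}

In this section we show how a $\cC$-metric gives rise to positive $p$-curvature on products.

\subsection{Curvature of a multiply warped product}
Let $(F,g)$ and $(N,h)$ be closed Riemannian manifolds of dimensions $d$ and $e\geq 1$. Given smooth functions $u_1,\dots,u_k$ on $F$ and a constant $L>0$, consider the metric
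\begin{equation}\label{warp}
G=g+L^{2}\sum_{j=1}^{k}\exp(2u_j)\,h_j
\end{equation}
on $F\times N^{k}$, where $h_j$ is $h$ on the $j$-th factor. At a given point, we split the tangent space as $E\oplus H$, with $E$ tangent to $F$ and $H$ tangent to $N^{k}$. Choose an orthonormal basis $\{a\}$ of $H$ in which each vector is tangent to a single factor. We write $u_a$ for the warping function of that factor, and put
$$\cH_a:=\nabla^{2}u_a+du_a\otimes du_a.$$

Let $X$ be a vector field on $F$ and let $A,B$ be vector fields on the $j$-th factor. Then
$$\nabla_XA=\nabla_AX=X(u_j)A\quad\text{and}\quad \nabla_AB=\nabla^{h}_AB-G(A,B)\nabla u_j,$$
while vector fields on different factors of $N^{k}$ are parallel with respect to each other. It follows that the curvature operator $R$ of $G$ preserves the splitting $\Lambda^{2}E\oplus(E\wedge H)\oplus\Lambda^{2}H$, and that
\begin{equation}\label{blocks}
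\begin{split}
R|_{\Lambda^{2}E}&=R_g,\\
R(X\wedge a)&=-(\cH_aX)\wedge a,\\
R(a\wedge b)&=-\langle\nabla u_a,\nabla u_b\rangle\, a\wedge b+R'(a\wedge b).
\end{split}
\end{equation}
Here $R'$ is the intrinsic curvature operator of the slice $\{x\}\times N^{k}$, which is a Riemannian product.

Suppose now that
\begin{equation}\label{sums}
\sum_au_a=0\quad\text{and}\quad\sum_adu_a\otimes du_a=Q.
\end{equation}
Then $\sum_a\cH_a=Q$ and $\sum_{b\neq a}\nabla u_b=-\nabla u_a$. Taking traces in (\ref{blocks}), we find that $\Ric(E,H)=0$ and
\begin{equation}\label{ricci}
\begin{split}
\Ric|_E&=\Ric_g-Q,\\
\Ric(a,b)&=-\delta_{ab}\,\Delta u_a+\Ric'(a,b),\\
\scal&=\scal_g-\tr Q+\scal'.
\end{split}
\end{equation}

\subsection{Positive $p$-curvature on products}
The idea is to keep $Q$ fixed while spreading it over many warping functions, so that each of them is small.

\begin{theorem}\label{warping}
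Let $F$ be a $\cC$-manifold and $N$ a closed manifold of positive dimension. There is a constant $C$ so that $F\times N^{k}$ admits a metric of positive $p$-curvature whenever $k\geq C(p+1)^{2}$.
\end{theorem}
\begin{proof}
Let $g$ be a $\cC$-metric on $F$, with $Q$ and $c$ as in Lemma \ref{uniform}. By Nash's embedding theorem \cite{N}, there are smooth functions $f_1,\dots,f_D$ on $F$ with
$$Q=\sum_{i=1}^{D}df_i\otimes df_i.$$
Fix any metric $h$ on $N$. The constants implied by the symbol $O$ below depend on these choices only.

Let $k\geq 2D$ and put $r=\lfloor k/2D\rfloor$, so that $r\geq k/4D$. For each $i$, assign the warping function $f_i/\sqrt{2re}$ to $r$ of the factors of $N^{k}$, and the function $-f_i/\sqrt{2re}$ to $r$ others. Assign the zero function to any factors left over. Then (\ref{sums}) holds, and $\|u_j\|_{C^{2}}=O(k^{-1/2})$ for all $j$. Let $G$ be the metric (\ref{warp}) with $L=k$. The operator norms of $R'$ and $\Ric'$ are $O(k^{-2})$, and $\scal'=O(k^{-1})$.

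Let $P\subset E\oplus H$ be any $p$-plane and let $T$ be the compression of $\pi_P$ to $E$. By (\ref{complement}),
\begin{equation}\label{three}
s_p(P)=\scal-2\tr(\Ric\circ\,\pi_P)+s_R(P).
\end{equation}
From (\ref{ricci}), the first two terms satisfy
\begin{align*}
\scal&=\scal_g-\tr Q+O(k^{-1}),\\
\tr(\Ric\circ\,\pi_P)&=\tr\big((\Ric_g-Q)T\big)+O(pk^{-1/2}).
\end{align*}

The third term is $2\tr(R\circ\Lambda^{2}\pi_P)$. The operator $\Lambda^{2}\pi_P$ is positive semi-definite, and we estimate the contribution of each block in (\ref{blocks}).
\begin{enumerate}
\item[(i.)] The block $\Lambda^{2}E$ contributes exactly $s_{R_g}(T)$.
\item[(ii.)] On $E\wedge H$, the operator norm of $R$ is $O(k^{-1/2})$. If $e_1,\dots,e_d$ is an orthonormal basis of $E$, the trace of the compression of $\Lambda^{2}\pi_P$ to this block is
$$\sum_{i,a}\Big(\langle\pi_Pe_i,e_i\rangle\langle\pi_Pa,a\rangle-\langle\pi_Pe_i,a\rangle^{2}\Big)\leq dp.$$
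The contribution is therefore $O(pk^{-1/2})$.
\item[(iii.)] On $\Lambda^{2}H$, the operator norm of $R$ is $O(k^{-1})$. Since $\tr\Lambda^{2}\pi_P\leq p^{2}$, the contribution is $O(p^{2}k^{-1})$.
\end{enumerate}

Substitute these estimates in (\ref{three}), and apply (\ref{complement}) to $R_g$. Up to an error of size $O\big(pk^{-1/2}+(p^{2}+1)k^{-1}\big)$, we obtain that $s_p(P)$ equals
$$s_{R_g}(1-T)-\tr Q+2\tr(QT)=\sigma_{R_g,Q}(1-T).$$
As $0\leq 1-T\leq 1$, this quantity is at least $c$. The error is smaller than $c$ in absolute value when $k\geq C(p+1)^{2}$ for a sufficiently large $C$.
\end{proof}

\section{Revisiting the Theorems of Gromov-Lawson and Stolz}

Having reduced our problem to the construction of $\cC$-metrics, we now show that their existence is a question of bordism.

\subsection{Surgery}
The Gromov-Lawson construction makes a metric cylindrical, with model $S^{q}\times\R^{n-q}$, near a surgery sphere of codimension $q+1$. Hoelzel showed that this can be done while preserving any convex condition which the model satisfies.

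\begin{theorem}[Hoelzel \cite{Ho}]\label{hoelzel}
Let $\mathcal K$ be an open convex $O(n)$-invariant cone of algebraic curvature operators on $\R^{n}$. Suppose that $q\geq 2$ and that $\mathcal K$ contains the curvature operator of $S^{q}\times\R^{n-q}$. If a closed $n$-manifold has a metric whose curvature operator lies everywhere in $\mathcal K$, then so does any manifold obtained from it by a surgery of codimension $q+1$.
\end{theorem}

By Lemmas \ref{cone} and \ref{uniform}, this applies to $\cC(\R^{n})$ for all $3\leq q\leq n-1$.

\begin{proposition}\label{surgery}
A manifold obtained from a $\cC$-manifold by surgeries of codimension at least four is a $\cC$-manifold.
\end{proposition}

\subsection{Bordism}
Let $X$ be a closed simply connected manifold and put $A=H_2(X;\Z)\cong\pi_2(X)$. Let $x\in H^{2}(X;A)=\mathrm{Hom}(A,A)$ be the identity. The second Stiefel-Whitney class of $X$ is a homomorphism $w:A\rightarrow\Z/2$, so that $w_*x=w_2(X)$. The next result is proved by the method of \cite{GL}, applied one dimension higher.

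\begin{proposition}\label{bordism}
Suppose that $n=\dim X\geq 7$. Let $W$ be a compact oriented manifold with $\partial W=X\sqcup X_0$, where $X_0$ is a $\cC$-manifold. Suppose that $x$ extends to a class $\bar x\in H^{2}(W;A)$ with $w_*\bar x=w_2(W)$. Then $X$ is a $\cC$-manifold.
\end{proposition}
\begin{proof}
Let $B$ be the homotopy pullback of the maps
$$K(A,2)\xrightarrow{\ w\ }K(\Z/2,2)\xleftarrow{\ w_2\ }BSO.$$
The fibre of $B\rightarrow K(A,2)$ is $B\Spin$. Hence $B$ is simply connected, $\pi_2(B)=A$, $\pi_3(B)=0$, and all homotopy groups of $B$ are finitely generated. The hypothesis on $\bar x$ gives a lift of the stable normal bundle of $W$ to $B$ which covers $\bar x$.

As $\dim W\geq 8$, surgery below the middle dimension on the interior of $W$ makes the map $W\rightarrow B$ $4$-connected; see \cite[Proposition 4]{Kr}. Then $W$ is simply connected, $\pi_3(W)=0$, and $\pi_2(X)\rightarrow\pi_2(W)$ is an isomorphism. Thus, the pair $(W,X)$ is $3$-connected. Since $3\leq\dim W-4$, a theorem of Wall \cite[Theorem 3]{W} shows that $W$ is built from $X\times[0,1]$ by attaching handles of index at least four.

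Turning this decomposition upside down, $W$ is built from $X_0\times[0,1]$ by attaching handles of index $i\leq n-3$. A handle of index $i\geq 1$ effects a surgery of codimension $n-i+1\geq 4$. A handle of index $0$ adds a copy of $S^{n}$, which is a $\cC$-manifold. The result now follows from Proposition \ref{surgery}.
\end{proof}

For a CW-complex $Y$, let $\cP_*(Y)\subset\Omega^{\Spin}_*(Y)$ be the set of classes which are represented by $\cC$-manifolds. By Lemma \ref{bundles}, it is an $\Omega^{\Spin}_*$-submodule. The spin case of Proposition \ref{bordism} may then be stated as follows: if $X$ is spin, $n\geq 7$ and $[X,x]\in\cP_n(K(A,2))$, then $X$ is a $\cC$-manifold.

Let $T_*(Y)\subset\Omega^{\Spin}_*(Y)$ be the subgroup represented by compositions $E\rightarrow Z\rightarrow Y$, where $Z$ is a closed spin manifold and $E\rightarrow Z$ is an $\HP^{2}$-bundle with structure group $PSp(3)$. This group acts isometrically on $\HP^{2}$, which has positive sectional curvature. Lemmas \ref{cone} and \ref{bundles} therefore give
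\begin{equation}\label{TP}
T_*(Y)\subset\cP_*(Y).
\end{equation}
We will use the following two facts about this subgroup.

\begin{theorem}[Stolz \cite{St}, Kreck-Stolz \cite{KS}]\label{KS}
The following statements hold.
\begin{enumerate}
\item[(i.)] The kernel of $\alpha:\Omega^{\Spin}_n\rightarrow KO_n$ is $T_n(\mathrm{pt})$.
\item[(ii.)] The natural map $\Omega^{\Spin}_*(Y)\rightarrow KO_*(Y)$ induces an isomorphism
$$\big(\Omega^{\Spin}_*(Y)/T_*(Y)\big)[J^{-1}]\cong KO_*(Y).$$
In particular, if $\xi\in\Omega_n^{\Spin}(Y)$ maps to zero in $KO_n(Y)$, then $[J]^{j}\xi\in T_{n+8j}(Y)$ for all large $j$.
\end{enumerate}
\end{theorem}

\section{The Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
By Lemmas \ref{cone} and \ref{bundles}, $M_0$ is a $\cC$-manifold. So is $M$, by Proposition \ref{surgery}. Now apply Theorem \ref{warping}.
\end{proof}

\begin{proof}[Proof of Theorem B]
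The manifold $M$ is spin and $H_2(M;\Z)=0$. By Theorem \ref{KS}(i.) and (\ref{TP}), its bordism class lies in $\cP_*(\mathrm{pt})$. Proposition \ref{bordism} shows that $M$ is a $\cC$-manifold, and Theorem \ref{warping} completes the proof.
\end{proof}

Corollary D is the case of Theorem A in which $M=M_0=S^{3}$, regarded as a bundle over a point, and $N=S^{1}$.

\section{The Proof of Theorem C}\label{secC}

It is clear that (iii.) implies (ii.). If $M$ is spin and $M\times J^{k}$ has a psc-metric, then $\alpha(M\times J^{k})=0$ by \cite{Hi}, and so $\alpha(M)=0$ by Bott periodicity. Thus, (ii.) implies (i.). The bulk of this section is devoted to showing that, under hypothesis (i.), the manifold $M\times J^{j}$ is a $\cC$-manifold for some $j$.

Throughout, $A$, $x$ and $w$ are the data associated to $M$ as in Proposition \ref{bordism}. Since $J$ is $2$-connected, the same data serve for each product $M\times J^{j}$.

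\subsection{The Bott manifold as a spin$^{c}$ manifold}
We regard a spin manifold as a spin$^{c}$ manifold with trivial determinant line bundle.

\begin{lemma}\label{bott}
The manifold $J$ is spin$^{c}$ bordant to a $\cC$-manifold $J'$.
\end{lemma}
\begin{proof}
The group $\Omega_8^{\Spin^{c}}$ is free abelian of rank four; see \cite{Sto} and \cite{BG}. Its elements are therefore determined by the characteristic numbers $c^{4}$, $c^{2}p_1$, $p_1^{2}$ and $p_2$, where $c$ is the first Chern class of the determinant line bundle. We may replace the last two of these by the $\hat A$-genus and the signature.

Let $y_1$ and $y_3$ be the classes of $\CP^{2}$ with the spin$^{c}$ structures for which $c$ is, respectively, a generator of $H^{2}(\CP^{2};\Z)$ and three times a generator. Put $y=y_3-9y_1$. Then
$$c^{2}[y]=0,\qquad p_1[y]=-24,\qquad\hat A(y)=1,\qquad\sign(y)=-8.$$
For the square $y^{2}$, we obtain
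$$c^{4}[y^{2}]=6\,(c^{2}[y])^{2}=0,\qquad c^{2}p_1[y^{2}]=2\,c^{2}[y]\,p_1[y]=0,\qquad\hat A(y^{2})=1,\qquad\sign(y^{2})=64.$$
The spin manifold $\HP^{2}$ has $\hat A$-genus $0$ and signature $1$. Comparing characteristic numbers gives
$$[J]=y^{2}+(\sign(J)-64)[\HP^{2}].$$
The right hand side is represented by a disjoint union of copies of $\CP^{2}\times\CP^{2}$ and $\HP^{2}$, with various spin$^{c}$ structures and orientations. This is a $\cC$-manifold by Lemmas \ref{cone} and \ref{bundles}.
\end{proof}

\subsection{The non-spin case}
\begin{proposition}\label{nonspin}
If $M$ is non-spin, then $M\times J$ is a $\cC$-manifold.
\end{proposition}
\begin{proof}
Choose $a_0\in A$ with $w(a_0)=1$. Let $U$ be a spin$^{c}$ bordism from $J$ to $J'$, and let $c\in H^{2}(U;\Z)$ be the first Chern class of its determinant line bundle. This class reduces to $w_2(U)$ and vanishes on $J$. On $W=M\times U$, consider the class
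$$\bar x=x+c\cdot a_0\in H^{2}(W;A).$$
It restricts to $x$ on $M\times J$, and $w_*\bar x=w_2(M)+w_2(U)=w_2(W)$. The rest of the boundary of $W$ is $M\times J'$, which is a $\cC$-manifold by Lemma \ref{bundles}. Now apply Proposition \ref{bordism}.
\end{proof}

\subsection{The spin case: line bundles}
We next show that, after multiplication by $J$, a line bundle may be replaced by the trivial one at the cost of a $\cC$-manifold. We identify line bundles with maps to $\CP^{\infty}$.

\begin{lemma}\label{line}
Let $X$ be a closed spin $n$-manifold with a complex line bundle $\Lambda$ and a map $\varphi:X\rightarrow Y$. Then
$$[J]\cdot\big([X,\Lambda,\varphi]-[X,\underline{\mathbb C},\varphi]\big)\in\cP_{n+8}(\CP^{\infty}\times Y).$$
\end{lemma}
\begin{proof}
A spin$^{c}$ structure on a manifold $Z$, with determinant line bundle $\lambda$, is the same thing as a spin structure on $TZ\oplus\lambda$. It makes the sphere bundle $S(\lambda\oplus\R)$ into a spin manifold. This sphere bundle is the union of two disk bundles along $S(\lambda)$. Let $\mathcal L$ be the line bundle on it which is the pullback of $\lambda$ on the lower disk bundle and is trivial on the upper one, the two being glued by the tautological section over $S(\lambda)$. The same construction applies to bordisms, and so we obtain an $\Omega_*^{\Spin}$-linear map
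\begin{equation*}
\begin{split}
\Phi:\Omega^{\Spin^{c}}_{*-2}(Y)&\longrightarrow\Omega^{\Spin}_*(\CP^{\infty}\times Y)\\
[Z,\psi]&\longmapsto[S(\lambda\oplus\R),\mathcal L,\psi\circ\mathrm{pr}].
\end{split}
\end{equation*}

Let $Z\subset X$ be the zero set of a transverse section of $\Lambda$. Its normal bundle is $\lambda=\Lambda|_Z$, so $Z$ is a spin$^{c}$ manifold. Remove from $X\times[-1,1]$ an open tubular neighbourhood of $Z\times\{0\}$. On the part of what remains that lies over $[-1,0]$, take the bundle $\Lambda$. On the part over $[0,1]$, take the trivial bundle. Glue these along the middle level using the section, which has no zeros there. The result is a spin bordism over $\CP^{\infty}\times Y$, which shows that
$$[X,\Lambda,\varphi]-[X,\underline{\mathbb C},\varphi]=\pm\Phi[Z,\varphi|_Z].$$

By Lemma \ref{bott} and the linearity of $\Phi$,
$$[J]\cdot\Phi[Z]=\Phi[Z\times J]=\Phi[Z\times J'],$$
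where the maps to $Y$ factor through $Z$. The last class is represented by a sphere bundle $S(\lambda'\oplus\R)$, for some line bundle $\lambda'$ over $Z\times J'$. The base is a $\cC$-manifold by Lemma \ref{bundles}(i.). Hence, so is the total space, by Lemma \ref{bundles}(ii.).
\end{proof}

\subsection{The spin case: torsion}
The next lemma is due to Anderson and Hodgkin \cite{AH} in the case of $K$-cohomology. We need it for $KO$-homology.

\begin{lemma}\label{acyclic}
Let $A'$ be a finite abelian group and $Y$ a CW-complex. The projection $Y\times K(A',2)\rightarrow Y$ induces an isomorphism on $KO_*$.
\end{lemma}
\begin{proof}
The space $K(A',2)$ is rationally acyclic. By Ravenel and Wilson \cite{RW}, it is acyclic for the first Morava $K$-theory at each prime $\ell$, and hence for complex $K$-homology mod $\ell$. Its reduced complex $K$-homology therefore vanishes. The cofibre sequence $\Sigma KO\xrightarrow{\eta}KO\rightarrow KU$ then shows that $\eta$ acts invertibly on its reduced $KO$-homology. As $\eta$ is nilpotent, this vanishes too. Thus, the spectrum $KO\wedge K(A',2)$ is contractible, and it remains so after smashing with $Y_+$.
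\end{proof}

\begin{proposition}\label{spin}
If $M$ is spin and $\alpha(M)=0$, then $M\times J^{j}$ is a $\cC$-manifold for all large $j$.
\end{proposition}
\begin{proof}
Write $A=\Z^{r}\oplus A'$, with $A'$ finite. Correspondingly, we have
$$K:=K(A,2)=(\CP^{\infty})^{r}\times K(A',2)\quad\text{and}\quad x=(x_1,\dots,x_r,x').$$
In $\Omega^{\Spin}_*(K)$, consider the classes
$$\xi=[M,x]\quad\text{and}\quad\xi_i=[M,(x_1,\dots,x_i,0,\dots,0)],\qquad 0\leq i\leq r.$$
We examine the terms of the sum
$$\xi=(\xi-\xi_r)+\sum_{i=1}^{r}(\xi_i-\xi_{i-1})+\xi_0.$$
\begin{enumerate}
\item[(i.)] The classes $\xi$ and $\xi_r$ have the same projection to $(\CP^{\infty})^{r}$. By Lemma \ref{acyclic}, their difference maps to zero in $KO_*(K)$.
\item[(ii.)] The class $\xi_0$ comes from a point. It maps to zero in $KO_*(K)$ because $\alpha(M)=0$.
\item[(iii.)] By Lemma \ref{line}, applied to the $i$-th factor of $K$, we have $[J]\cdot(\xi_i-\xi_{i-1})\in\cP_*(K)$.
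\end{enumerate}
Apply Theorem \ref{KS}(ii.) and (\ref{TP}) to the terms in (i.) and (ii.). Since $\cP_*(K)$ is a submodule, we conclude that
$$[M\times J^{j},x]=[J]^{j}\xi\in\cP_*(K)$$
for all large $j$. The result follows from Proposition \ref{bordism}.
\end{proof}

\begin{proof}[Proof of Theorem C]
It remains to show that (i.) implies (iii.). By Proposition \ref{nonspin} or Proposition \ref{spin}, there is a $j\geq 1$ for which $F=M\times J^{j}$ is a $\cC$-manifold. Let $C_0$ be the constant given by Theorem \ref{warping} for $F$ and $N=J$. If $k\geq(C_0+j)(p+1)^{2}$, then $k-j\geq C_0(p+1)^{2}$. Hence, $M\times J^{k}=F\times J^{k-j}$ admits a metric of positive $p$-curvature.
\end{proof}

\end{document}
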